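\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\idx}{index}
\newcommand{\C}{\mathscr C}
\newcommand{\M}{\mathscr M}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\D}{\mathrm D}
\newcommand{\Gr}{\mathrm K_0^{\mathrm{split}}}
\newcommand{\oT}{\overline T}

\title[The scope of higher coefficient dynamics]{The scope of tropical coefficient dynamics in higher cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

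\begin{document}

\begin{abstract}
We prove the mutation rule of Oppermann and Thomas for the higher index without assumptions on loops or Serre duality, and prove its converse for cyclic polytopes. The rule extends to arbitrary changes of cluster tilting object under a quasi-heredity condition, but not in general: for every large odd $d$ we construct non-isomorphic rigid objects with the same index.
\end{abstract}

\maketitle

\section{Introduction}

The index in a 2-Calabi-Yau triangulated category is the categorical counterpart of a $g$-vector. Dehy and Keller \cite{DK} proved two basic facts about it. A rigid object is determined by its index, and this index obeys tropical coefficient dynamics when the cluster tilting object is mutated.

Both statements make sense in higher dimension. Oppermann and Thomas \cite{OT1} attached a 2-Calabi-Yau $(d+2)$-angulated cluster category to every $d$-representation finite algebra. The main example is $\C^d_n$, whose cluster tilting objects are the triangulations of a cyclic polytope. Given a cluster tilting object $T$, every object $X$ lies in a $(d+2)$-angle
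\begin{equation}\label{res}
\Sigma^{-1}X\xrightarrow{\iota}T_d\to\cdots\to T_0\xrightarrow{\pi}X,\qquad T_i\in\add T,
\end{equation}
and J{\o}rgensen \cite{J} defined $\idx_T(X)=\sum_i(-1)^i[T_i]\in\Gr(T)$.

The main theorem of \cite{OT2} is a mutation rule for the index of a rigid object when $d$ is odd. It assumes that the category is 2-Calabi-Yau, that there is no loop at the mutated summand, and that the two cluster tilting objects differ in a single summand. We remove the first two assumptions, decide whether the third can be removed, and prove a converse.

\begin{theorem}\label{main}
Let $T=\oT\oplus E$ and $T^\star=\oT\oplus E^\star$ be cluster tilting objects in any $\Hom$-finite Krull-Schmidt $(d+2)$-angulated category, where $E\not\cong E^\star$ are indecomposable.
\begin{itemize}
\item There are exchange $(d+2)$-angles, with $\oT_i,\oT^i\in\add\oT$,
\begin{gather*}
E^\star\to\oT_d\to\cdots\to\oT_1\to E\to\Sigma E^\star,\\
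E\to\oT^1\to\cdots\to\oT^d\to E^\star\to\Sigma E.
\end{gather*}
\item Let $d$ be odd, let $X$ be rigid, and let $c$ be the coefficient of $[E]$ in $\idx_T(X)$. Then $\idx_{T^\star}(X)$ arises from $\idx_T(X)$ by the substitution
\begin{equation}\label{rule}
[E]\mapsto\begin{cases}-[E^\star]-\sum_i(-1)^i[\oT_i]&\text{if }c\geq0,\\
-[E^\star]-\sum_i(-1)^i[\oT^i]&\text{if }c\leq0.\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

Neither the parity of $d$ nor the rigidity of $X$ can be dispensed with (Remark~\ref{sharp}).

For $d>1$ a summand need not be mutable, so one would like a rule for an arbitrary second cluster tilting object $U$. Such a rule would follow if rigid objects were determined by their indices. The closest earlier result is due to Reid \cite{Re}. It concerns indecomposable objects, under a vanishing condition which he verifies for $\C^d_n$. We treat all rigid objects.

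\begin{theorem}\label{positive}
Let $d$ be odd, let $\C$ be 2-Calabi-Yau, and let $T$ be a cluster tilting object such that $\C/[\Sigma T]$ is quasi-hereditary. Then a rigid object $X$ is recovered from $\idx_T(X)$ by an explicit piecewise linear recursion. In particular, $\idx_U(X)$ is a piecewise linear function of $\idx_T(X)$ for every cluster tilting object $U$.

The hypothesis holds for $T=\Lambda$ in the cluster category of a triangular $d$-representation finite algebra $\Lambda$. The conclusions pass to all iterated mutations of $T$.
\end{theorem}

Without some hypothesis there is no such rule, and the first theorem of Dehy and Keller fails in higher dimension.

\begin{theorem}\label{negative}
Let $k$ be algebraically closed. For every sufficiently large odd $d$ there is a $d$-representation finite algebra whose cluster category contains a cluster tilting object $T$ and a rigid object $X\oplus Y$ with
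\[\idx_T(X)=\idx_T(Y)\quad\text{and}\quad\idx_{\Sigma T}(X)\neq\idx_{\Sigma T}(Y).\]
\end{theorem}

Finally we turn to the converse. A \emph{solution} of the dynamics is a family $f(T)\in\Gr(T)$, indexed by the cluster tilting objects, which obeys \eqref{rule} at every mutation.

\begin{theorem}\label{converse}
For odd $d$, the map $X\mapsto\idx_\bullet(X)$ is a bijection from the isomorphism classes of rigid objects of $\C^d_n$ to the solutions of the dynamics. Each solution is determined by its value at any one $T$.
\end{theorem}

For $d=1$ this is Thurston's parametrization of laminations of a polygon by shear coordinates; see \cite{FT}. For the related but different recurrence of higher tropical friezes, Holm and J{\o}rgensen \cite{HJ} have described all solutions in terms of rigid subcategories.

Two points remain open. Theorem~\ref{negative} says nothing about small odd $d\geq3$. Also, although Theorem~\ref{main} allows loops, we know no example with $d>1$ in which a mutable summand has one.

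In Section~\ref{s.res} we collect the facts on resolutions that we need, and in Section~\ref{s.mut} we prove Theorem~\ref{main}.

In Section~\ref{s.pos} we give the recursion of Theorem~\ref{positive}. In Section~\ref{s.neg} we construct the categories of Theorem~\ref{negative}.

In Section~\ref{s.shear} we prove Theorem~\ref{converse}, and Section~\ref{s.ex} illustrates it in a small case.

\section{Resolutions and the index}\label{s.res}

All categories are linear over a field $k$, with finite dimensional morphism spaces and split idempotents. We write $\D=\Hom_k(-,k)$ and $[c]_\pm=\max(\pm c,0)$.

Let $\C$ be $(d+2)$-angulated in the sense of \cite{GKO}; we say \emph{angle} for $(d+2)$-angle. Recall that $\Hom$-functors turn angles into long exact sequences. A commutative square between two angles extends to a morphism of angles whose cone is an angle. An isomorphism between summands of adjacent terms can be split off. We call $\C$ \emph{2-Calabi-Yau} if $\Sigma^2$ is a Serre functor.

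\begin{definition}
An object $T$ is \emph{rigid} if $\Hom(T,\Sigma T)=0$. An angle \eqref{res} is a \emph{$T$-resolution} of $X$. It is \emph{minimal} if the maps $\partial_i\colon T_i\to T_{i-1}$ are radical. A basic rigid object $T$ is \emph{cluster tilting} if every object has a $T$-resolution.
\end{definition}

Minimal resolutions are obtained by splitting off isomorphisms. Since $T$ is rigid, $\pi$ is a right $\add T$-approximation, and $X\to\Sigma T_d$ is a left $\add\Sigma T$-approximation. The next two lemmas are known \cite{J,OT2}. We include proofs to show that they need no further hypotheses.

\begin{lemma}
The index does not depend on the resolution.
\end{lemma}

\begin{proof}
The identity of $X$ extends to morphisms in both directions between two resolutions. Let $\varphi$ be an endomorphism of a resolution which vanishes on $X$. By exactness we can construct a homotopy, starting at $T_0$, from $\varphi$ to a chain map $\psi$ of $T_\bullet$ concentrated in degree $d$. This map factors through $\iota$ and satisfies $\psi\iota=0$, so $\psi^2=0$. Thus both composites of the comparison maps are homotopic to automorphisms, and the two complexes are homotopy equivalent.
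\end{proof}

\begin{lemma}\label{ends}
In a minimal resolution of a rigid object, $T_0$ and $T_d$ have no common non-zero summand.
\end{lemma}

\begin{proof}
Let $f\colon T_d\to T_0$. By rigidity $\pi f\iota=0$, so $\pi f$ factors through $\partial_d$. As $\pi$ is an approximation, $\pi f=\pi g\partial_d$ for some $g$. Hence $f-g\partial_d$ factors through $\partial_1$, and $f$ is radical.
\end{proof}

\section{Mutation of cluster tilting objects}\label{s.mut}

Let $T$ and $T^\star$ be as in Theorem~\ref{main}, with $d$ arbitrary. Put
\[V=\Hom(E,\Sigma E^\star),\qquad W=\Hom(\Sigma^{-1}E^\star,E).\]
If $V$ were zero, then $\pi$ would vanish in a $T$-resolution of $\Sigma E^\star$, making $E^\star$ a summand of $T_d$. So $V\neq0$, and by symmetry $W\neq0$.

The assumption on loops is used in \cite{OT2} to keep $E$ out of the middle terms of resolutions. The following lemma takes its place.

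\begin{lemma}\label{nak}
Let $n_i$ be the multiplicity of $E$ in the term $T_i$ of a minimal resolution of an object $X$.
\begin{enumerate}
\item If $n_0=0$ or $n_d=0$, then $n_1=\dots=n_{d-1}=0$.
\item If $\Hom(\Sigma^{-1}X,\Sigma E^\star)=0$, then $n_d=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $\Hom(-,\Sigma E^\star)$ and $\Hom(\Sigma^{-1}E^\star,-)$ vanish on $\oT$. They therefore give exact sequences
\[V^{n_0}\to\cdots\to V^{n_d}\to\Hom(\Sigma^{-1}X,\Sigma E^\star),\qquad W^{n_d}\to\cdots\to W^{n_0}.\]
The maps between powers of $V$ or of $W$ are matrices over $\rad\End(E)$. By Nakayama's lemma, such a map is surjective only if its target is zero. This proves (2). If $n_d=0$, the first sequence gives $n_{d-1}=0$, then $n_{d-2}=0$, and so on down to $n_1=0$. If $n_0=0$, the second gives $n_1=0,\dots,n_{d-1}=0$ in turn.
\end{proof}

\begin{proposition}
The two exchange angles exist. The map $\oT_1\to E$ is a right, and $E\to\oT^1$ a left, $\add\oT$-approximation.
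\end{proposition}

\begin{proof}
Take a minimal $T$-resolution of $\Sigma E^\star$. As $E^\star$ is rigid, Lemma~\ref{nak} gives $n_1=\dots=n_d=0$. So $V^{n_0}$ is a cyclic module over the local ring $\End(\Sigma E^\star)$, which forces $n_0\leq1$. A summand of $T_0$ in $\add\oT$ is killed by $\pi$, so its inclusion factors through the radical map $\partial_1$, and it is zero. Since $\pi\neq0$, we get $T_0=E$.

This is the first angle, and the second follows by symmetry. The approximation properties hold because $T^\star$ is rigid.
\end{proof}

We can now apply the mapping cone construction of \cite{OT2}.

\begin{proposition}\label{formula}
Let $X$ be rigid, and let $a$ and $b$ be the multiplicities of $E$ in the terms $T_0$ and $T_d$ of its minimal resolution. Then $ab=0$, the object $E$ occurs in no other term, and
\begin{align*}
\idx_{T^\star}(X)=\idx_T(X)&-a\Big([E]-(-1)^d[E^\star]+\sum_i(-1)^i[\oT_i]\Big)\\
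&-(-1)^db\Big([E]-(-1)^d[E^\star]+\sum_i(-1)^i[\oT^i]\Big).
\end{align*}
\end{proposition}

\begin{proof}
The first two claims follow from Lemmas~\ref{ends} and~\ref{nak}.

Suppose that $b=0$, and write $T_0=T_0'\oplus E^a$. Since $T_1\in\add\oT$, the composite $T_1\to T_0\to E^a$ factors through $(\oT_1)^a$. Extend this square to a morphism from the resolution to $a$ copies of the first exchange angle, take the cone, and split off the identity of $E^a$. We obtain the $T^\star$-resolution
\[\Sigma^{-1}X\to T_d\oplus(E^\star)^a\to T_{d-1}\oplus(\oT_d)^a\to\cdots\to T_0'\oplus(\oT_1)^a\to X.\]

Suppose that $a=0$, and write $T_d=T_d'\oplus E^b$. Now $E^b\to T_d\to T_{d-1}$ factors through $(\oT^1)^b$. This gives a morphism from $b$ copies of the second exchange angle to the resolution, and in the same way a $T^\star$-resolution
\[\Sigma^{-1}X\to T_d'\oplus(\oT^1)^b\to\cdots\to T_1\oplus(\oT^d)^b\to T_0\oplus(E^\star)^b\to X.\]
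In both cases the formula follows by taking alternating sums.
\end{proof}

For odd $d$ we have $c=a-b$, hence $a=[c]_+$ and $b=[c]_-$. This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{sharp}
Suppose that $\sum(-1)^i[\oT_i]\neq\sum(-1)^i[\oT^i]$, as happens for every mutation in $\C^d_2$. If $d$ is even, the rigid objects $E$ and $\Sigma E$ have the same $T$-index but different $T^\star$-indices. If $d$ is odd, the non-rigid object $E\oplus E^\star$ has $T$-index $-\sum(-1)^i[\oT^i]$ and $T^\star$-index $-\sum(-1)^i[\oT_i]$, in violation of \eqref{rule}.
\end{remark}

\section{Arbitrary changes of cluster tilting object}\label{s.pos}

Let $d$ be odd and let $\C$ be 2-Calabi-Yau. Put $\M=\C/[\Sigma T]$ and $h(X,Y)=\dim\M(X,Y)$. Define a pairing by $\langle[T'],N\rangle=\dim\Hom(T',N)$ for $T'\in\add T$.

\begin{lemma}[Reid \cite{Re}]\label{euler}
We have $\langle\idx_T(X),N\rangle=h(X,N)-h(N,\Sigma X)$.
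\end{lemma}

\begin{proof}
The complex $\Hom(T_\bullet,N)$ is exact except at its ends. Its cohomology at $T_0$ is the image of $\pi^*$, which is $\M(X,N)$. Its cohomology at $T_d$ is the image of $\iota^*$. This is Serre dual to the image of $\Hom(N,\Sigma X)\to\Hom(N,\Sigma^2T_d)$, which is $\M(N,\Sigma X)$.
\end{proof}

\begin{definition}[cf.\ \cite{CPS}]
The category $\M$ is \emph{quasi-hereditary} if its indecomposables can be listed as $N_1,\dots,N_r$ so that the following holds in each quotient $\M_j=\M/[N_1,\dots,N_{j-1}]$. The ring $D_j=\M_j(N_j,N_j)$ is a division ring, and composition
\[\M_j(N_j,Y)\otimes_{D_j}\M_j(X,N_j)\to\M_j(X,Y)\]
is injective for all $X$ and $Y$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\delta_j=\dim_kD_j$. Let $p_j(X)$ and $q_j(X)$ be the dimensions over $D_j$ of $\M_j(X,N_j)$ and $\M_j(N_j,X)$. Then
\[h(X,Y)=\sum_j\delta_j\,p_j(X)\,q_j(Y).\]
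Moreover $p_j(N_i)=q_j(N_i)=0$ for $i<j$, and $p_j(N_j)=q_j(N_j)=1$.

Let $X$ be rigid with index $g$, and put $c_j=p_j(X)-q_j(\Sigma X)$. Since $h(X,\Sigma X)=0$, we have $p_j(X)q_j(\Sigma X)=0$. Thus $p_j(X)=[c_j]_+$ and $q_j(\Sigma X)=[c_j]_-$. Lemma~\ref{euler} for $N=N_j$ now reads
\[\delta_jc_j=\langle g,N_j\rangle-\sum_{i<j}\delta_i\big([c_i]_+\,q_i(N_j)-[c_i]_-\,p_i(N_j)\big).\]
This recursion computes the $c_j$ from $g$.

Write $X=\Sigma T'\oplus\bigoplus_iN_i^{x_i}$ with $T'\in\add T$. The unitriangular system $[c_j]_+=\sum_{i\geq j}x_ip_j(N_i)$ gives the $x_i$. Then $[T']=\sum_ix_i\idx_T(N_i)-g$. So all multiplicities in $X$ are piecewise linear in $g$, and hence so is $\idx_U(X)$.

If $\Lambda$ is triangular and $T=\Lambda$, then $\M$ is the $d$-cluster tilting subcategory of $\operatorname{mod}\Lambda$ \cite[Section~5]{OT1}. This category is directed \cite[Section~3]{OT2}, and any order in which morphisms go forward satisfies the definition. Finally, Theorem~\ref{main} expresses $\idx_T(X)$ as a piecewise linear function of $\idx_{T^\star}(X)$. So the conclusions pass to mutations.
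\end{proof}

\section{Rigid objects with the same index}\label{s.neg}

In this section $k$ is algebraically closed, and all algebras are finite dimensional. We exhibit a numerical coincidence over a small algebra $H$, and then place $H$ inside a $d$-representation finite algebra in a way which preserves it.

\subsection{An algebra with five vertices}
The algebra $H$ has vertices $x,1,2,3,4$ and the six arrows
\begin{equation}\label{walk}
x\to1\to2\to x\to3\to4\to x.
\end{equation}
The five relations say that arrows which are adjacent in this display compose to zero. The only non-zero paths of length greater than one are $2\to x\to1$, $4\to x\to1$ and $4\to x\to3$.

Write $S_v,P_v,I_v$ for the simple, projective and injective modules at $v$. The syzygies of the simples satisfy
\[\Omega S_4=P_x,\quad\Omega S_3=S_4,\quad\Omega^2S_2=S_3,\quad\Omega S_1=S_2,\quad\Omega S_x=S_1\oplus S_3,\]
so $H$ has finite global dimension. The composition factors of $P_1,P_2,I_3,I_4$ are $\{1,2\}$, $\{2,x,1\}$, $\{4,x,3\}$, $\{3,4\}$ respectively. Therefore
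\begin{equation}\label{coincidence}
[P_2]-[P_1]=[S_x]=[I_3]-[I_4],\qquad\Hom(P_3\oplus P_4,P_1\oplus P_2)=0.
\end{equation}

\subsection{Corners of fractionally Calabi-Yau algebras}
Let $B$ have finite global dimension, and let $\nu$ denote the Serre functor of $\Db(B)$. We say that $B$ has \emph{period} $(\ell,p)$ if the $\ell$-th derived tensor power of $\D B$ is isomorphic to $B[p]$ in the derived category of bimodules. Periods are invariant under derived equivalence \cite{Ri}. If $B$ and $B'$ have periods $(\ell,p)$ and $(\ell,p')$, then $B\otimes B'$ has period $(\ell,p+p')$.

Let $L_n$ be the path algebra of linearly oriented $A_n$ modulo its radical square. Its modules are the complexes with $n$ terms. It is derived equivalent to $kA_n$, and so has period $(n+1,n-1)$ by \cite{MY}.

\begin{definition}
An algebra of finite global dimension is \emph{odd} if it has a period $(\ell,p)$ with $\ell$ odd. An algebra $A$ is an \emph{initial corner} of $B$ if $B=P\oplus Q$ as a module, with $\End(P)\cong A$ and $\Hom(Q,P)=0$. We call $A$ \emph{good} if it has finite global dimension and is an initial corner of an odd algebra.
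\end{definition}

Odd algebras are closed under tensor products and derived equivalence, and $L_n$ is odd for even $n$. If $A$ is an initial corner of $B$, then the $A$-modules are the $B$-modules vanishing at the other vertices, and projective $A$-modules remain projective. An initial corner of an initial corner is an initial corner.

\begin{lemma}\label{closure}
Let $A$ be good, and let $P$ be a summand of a tilting $A$-module. If $\End(P)$ has finite global dimension, then it is good.
\end{lemma}

\begin{proof}
Let $A$ be an initial corner of the odd algebra $B=A\oplus B'$, and let $P\oplus P'$ be a tilting $A$-module. Put $G=P'\oplus B'[s]$ with $s\gg0$. Then $P\oplus G$ is a silting object of $\Db(B)$: it generates, and has no morphisms to its positive shifts.

We first make $G$ orthogonal to $P$, as in silting reduction \cite{AI}. The thick subcategory $\mathscr A$ generated by $P$ is equivalent to $\Db(\End P)$, so it is admissible \cite{BK}. Hence there is a triangle $R\to G\to Y\to R[1]$ with $Y\in\mathscr A$ and $\Hom(R,\mathscr A)=0$.

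For $i>0$ we have $\Hom(Y,P[i])=\Hom(G,P[i])=0$. So the minimal complex over $\add P$ representing $Y$ lies in degrees $\geq0$, and $\Hom(Y,G[i])=0$ for $i>0$. It follows that
\[\Hom(R,R[i])\cong\Hom(R,G[i])=0\quad\text{for }i>0.\]
Note also that $P\oplus R$ generates $\Db(B)$. After a shift, we may take $R$ to be a complex of injectives in degrees $1-n,\dots,0$, with $n$ even.

Let $\mathscr E$ be the abelian category of complexes of $B$-modules in these degrees, that is, of $B\otimes L_n$-modules. View $P$ as a complex in degree $0$. Let $Q$ be the sum of the $n-1$ complexes $\D B\xrightarrow{=}\D B$ in $\mathscr E$. We claim that $P\oplus Q\oplus R$ is a tilting $B\otimes L_n$-module with $\Hom(Q\oplus R,P)=0$. Its endomorphism algebra is then odd and has $\End(P)$ as an initial corner.

Let $X,Z\in\mathscr E$. The complex $\RHom_B(X,Z)$ is the totalization of the $\RHom_B(X^j,Z^{j'})$. The minimal bimodule resolution of $L_n$ identifies $\RHom_{\mathscr E}(X,Z)$ with the part where $j\leq j'$. Therefore
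\[\Ext^i_{\mathscr E}(X,Z)=\Hom_{\Db(B)}(X,Z[i])\]
for all $i\geq0$ if $Z$ lies in degree $0$, and for all $i>0$ if $Z$ consists of injectives. Now $Q$ vanishes in $\Db(B)$, we have $\Hom(R,\mathscr A)=0$, and $R[i]$ lies in negative degrees for $i>0$. This gives all the required vanishing.

It remains to check generation. The indecomposable projectives of $\mathscr E$ are contractible complexes or stalk complexes in degree $0$, and there are no morphisms from the former to the latter. The contractible ones generate the same thick subcategory as $Q$. So totalization identifies the quotient of $\Db(\mathscr E)$ by this subcategory with $\Db(B)$, which is generated by $P\oplus R$.
\end{proof}

The next proof presents $H$, up to Morita equivalence, as a localization of a triangular algebra. This device goes back to \cite{NRS}.

\begin{lemma}\label{Hgood}
The algebra $H$ is good.
\end{lemma}

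\begin{proof}
Let $A$ be obtained from $L_7$, with quiver $v_0\to\cdots\to v_6$, by adjoining vertices $y_0,\dots,y_6,z_1,\dots,z_6$ and fifteen arrows
\[y_{j-1}\to z_j\leftarrow y_j\quad(1\leq j\leq6),\qquad y_j\to v_j\quad(j=0,3,6),\]
with no new relations. Give $v_j,y_j,z_j$ the \emph{level} $j$. There is at most one path between any two vertices, and it is non-zero exactly when it raises the level by at most one.

The algebra $K=L_8\otimes L_2^{\otimes20}$ is odd. Label its vertices by pairs $(l,S)$, where $0\leq l\leq7$ and $S$ is a set of vertices of $A$. The paths from $(l,S)$ to $(l',S')$ span a line if $l'-l\in\{0,1\}$ and $S\subseteq S'$, and vanish otherwise. Products of non-zero paths are non-zero whenever their endpoints allow this. Send a vertex $u$ of $A$ to the pair formed by its level and the set of vertices having a path to $u$ in the quiver. This identifies $A$ with $eKe$ for an idempotent $e$. Since $A$ is triangular, it is good by Lemma~\ref{closure}.

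For an $H$-module $M$, define an $A$-module $FM$ as follows. On $v_0,\dots,v_6$ put the complex
\[M_x\to M_1\to M_2\to M_x\to M_3\to M_4\to M_x\]
given by \eqref{walk}. Put $M_x$ on all other vertices, and the identity on the fifteen new arrows. These arrows form a tree. So $F$ is an equivalence onto the category of $A$-modules on which they are invertible, and this category is closed under extensions. Thus $P=FH$ satisfies $\End(P)=H$ and $\Ext^1(P,P)=0$.

For $M=H$ the terms of the complex have dimensions $3,4,2,3,3,2,3$, and the maps have ranks $3,1,1,2,1,1$. The complex is thus exact except at its last term, so it is a projective $L_7$-module. As $A$ is obtained from $A'=L_7\times k^{13}$ by freely adjoining arrows, there is a standard exact sequence
\[0\to\bigoplus_{u\to u'}Pe_u\otimes_ke_{u'}A\to P\otimes_{A'}A\to P\to0,\]
where the sum runs over the new arrows. Hence $P$ has projective dimension at most one. By Bongartz's lemma \cite{Bo} it is a summand of a tilting module, and Lemma~\ref{closure} applies again.
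\end{proof}

To pass from fractionally Calabi-Yau algebras to $d$-representation finite ones we use replicated algebras, following Chan, Iyama and Marczinzik \cite{CIM}. We also use \cite[Theorem~3.1]{IO}: an algebra $\Lambda$ of global dimension at most $d$ is $d$-representation finite if $\D\Lambda\in\add\{\nu^i\Lambda[-di]\mid i\in\mathbb Z\}$.

\begin{lemma}\label{embed}
For all sufficiently large $d$, the algebra $H$ is an initial corner of a $d$-representation finite algebra.
\end{lemma}

\begin{proof}
Let $H$ be an initial corner of an algebra $B$ of period $(\ell,p)$, with $\ell$ odd. Passing to a multiple, assume $3\mid\ell$. Tensoring $B$ with $L_2$ or $L_{\ell-1}$ keeps $H$ as an initial corner, and adds $\ell/3$ or $\ell-2$ to $p$. These numbers are coprime, so we may take $p$ to be any sufficiently large integer. Put $m=\ell-2$ and $d=p+m$. Then $B\otimes L_{m+1}$ has period $(m+2,d)$.

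The indecomposable projective $L_{m+1}$-modules are $E_j=\nu^jE_0$ for $0\leq j\leq m$, where $E_0$ is simple. We have $\Hom(E_i,E_j)=0$ unless $j\in\{i,i+1\}$. Put
\[W_j=\nu^j(B\otimes E_0)=\nu^jB\otimes E_j.\]
By the K\"unneth formula, $W_0\oplus\cdots\oplus W_m$ is a tilting complex over $B\otimes L_{m+1}$. Its endomorphism algebra $\Lambda$ has finite global dimension and has $B$ as an initial corner.

Identify the two derived categories. Then
\[\D\Lambda=W_1\oplus\cdots\oplus W_m\oplus\nu W_m,\qquad\nu^2W_m=W_0[d].\]
Hence $\Ext^i(\nu W_m,\Lambda)=\D\Hom(\Lambda,W_0[d-i])$ vanishes for $i\neq d$, so $\Lambda$ has global dimension $d$. Since $\nu W_m=\nu^{-1}W_0[d]$, the criterion applies.
\end{proof}

\subsection{The two objects}
\begin{proof}[Proof of Theorem~\ref{negative}]
Let $d$ be large and odd, and let $\Lambda$ be a basic algebra as in Lemma~\ref{embed}. By \cite[Section~5]{OT1}, its cluster category $\C$ is 2-Calabi-Yau and $(d+2)$-angulated, and $T=\Lambda$ is a cluster tilting object with endomorphism algebra $\Lambda$. We now write $P_v$ and $I_v$ for modules over $\Lambda$, and identify $\Gr(T)$ with $\mathrm K_0(\operatorname{mod}\Lambda)$.

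The modules $P_1$ and $P_2$ are the same as over $H$. Write
\[[P_2]-[P_1]=\sum_vc_v[I_v],\qquad c_v\in\mathbb Z,\]
and restrict this equation to the vertices of $H$. There $I_v$ vanishes if $v$ lies outside $H$, and is the injective $H$-module otherwise. So \eqref{coincidence} gives $c_1=c_2=c_x=0$. The modules $Q_\pm=\bigoplus_vP_v^{[c_v]_\pm}$ therefore satisfy $\Hom(Q_\pm,P_1\oplus P_2)=0$. In $\C$, put
\[X=\Sigma P_2\oplus\Sigma^2Q_+,\qquad Y=\Sigma P_1\oplus\Sigma^2Q_-.\]
The vanishing just noted, the rigidity of $T$ and the 2-Calabi-Yau property show that $X\oplus Y$ is rigid.

We have $\idx_T(\Sigma P_v)=-[P_v]$. As $\Hom(T,\Sigma T)=0$, the functor $\Hom(T,-)$ turns a resolution of $\Sigma^2P_v$ into a projective resolution of $\Hom(T,\Sigma^2P_v)=I_v$. Thus $\idx_T(\Sigma^2P_v)=[I_v]$, and $\idx_T(X)=\idx_T(Y)$.

On the other hand,
\[\idx_{\Sigma T}(X)=[\Sigma P_2]-[\Sigma Q_+],\qquad\idx_{\Sigma T}(Y)=[\Sigma P_1]-[\Sigma Q_-].\]
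The coefficients of $[\Sigma P_2]$ are $1$ and $0$ respectively.
\end{proof}

\section{Higher shear coordinates}\label{s.shear}

\subsection{Reminders about $\C^d_n$}
Let $\mathcal V=\mathbb Z/(n+2d+1)$ label the vertices of a $2d$-dimensional cyclic polytope. Two $(d+1)$-subsets $I,J$ \emph{intertwine} if $i_0<j_0<\dots<i_d<j_d$ in cyclic order. We use the following facts from \cite[Section~6]{OT1}.

\begin{itemize}
\item The indecomposables $O_I$ are indexed by the $(d+1)$-subsets without neighbouring elements, that is, by the internal $d$-simplices. For other $I$ put $O_I=0$. We have $\Sigma O_I=O_{I-1}$, and $\Hom(O_I,\Sigma O_J)\neq0$ exactly when $I$ and $J$ intertwine.
\item Cluster tilting objects correspond to triangulations. A mutation from $O_I$ to $O_J$ is a bistellar flip inside $\conv(I\cup J)$.
\item For this mutation, $\oT^r$ is the sum of the $O_K$ where $K$ arises from $I$ by replacing $r$ of the elements $i_s$ by $j_s$. The same holds for $\oT_r$, with $j_{s-1}$ in place of $j_s$.
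\end{itemize}

By Rambau's theorem \cite{Ra}, any two triangulations are connected by flips. This already proves the last sentence of Theorem~\ref{converse}.

We also use the regular subdivisions defined by height functions $\eta\colon\mathcal V\to\mathbb R$; see \cite{DRS}. The circuits of the configuration are the $(2d+2)$-subsets of $\mathcal V$.

\subsection{The measure attached to a solution}
Let $d$ be odd, and fix a solution $f$. For intertwining $I$ and $J$, put $Z=I\cup J$. Consider heights which are zero on $Z$ and positive elsewhere. Then $\conv Z$ is a cell of the subdivision, and generically it is the only cell which is not a simplex. In that case the subdivision has two refinements, $T$ containing $O_I$ and $T^\star$ containing $O_J$. We call this a \emph{regular flip}. Let $c(I,J)$ be the coefficient of $[O_I]$ in $f(T)$.

\begin{lemma}
The number $c(I,J)$ does not depend on the heights.
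\end{lemma}

\begin{proof}
The heights in question form a convex set. No other cell contains $Z$, so the presence of a cell with more than $2d+2$ vertices imposes at least two independent linear conditions. Along a generic path, $T$ therefore changes only by flips in cells $\conv Z'$ with $Z'\neq Z$. The simplex $I$ meets the interior of $\conv Z$, so it does not lie in such a cell. Hence $O_I$ does not occur in the exchange angles of these flips, and its coefficient is unchanged.
\end{proof}

We have $c(J,I)=-c(I,J)$. Put $a(I,J)=[c(I,J)]_+$, so that $a(I,J)\,a(J,I)=0$. The \emph{box} of $(I,J)$ is the set of subsets having exactly one element in each cyclic interval $[i_s,j_s)$, and no others. The box of $(K,K+1)$ is $\{K\}$; put $x_K=a(K,K+1)$.

\begin{lemma}\label{box}
The number $a(I,J)$ is the sum of the $x_K$ over the box of $(I,J)$.
\end{lemma}

\begin{proof}
It suffices to show that $a$ is additive when one interval $[i_s,j_s)$ is cut in two at a vertex $w$. List the set $W=I\cup J\cup\{w\}$ cyclically as $w_j$, with $j\in\mathbb Z/(2d+3)$. The $d$-simplices internal to $\conv W$ are
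\[K_t=\{w_{-2t},w_{-2t+2},\dots,w_{-2t+2d}\},\qquad t\in\mathbb Z/(2d+3).\]
The triangulations of $\conv W$ are given by the sets $\{K_t,\dots,K_{t+d}\}$, and the flips replace $K_t$ by $K_{t+d+1}$. In the exchange angles of this flip, $K_{t+r}$ occurs once in $\oT^r$ for $1\leq r\leq d$. No other middle term is internal to $\conv W$.

Extend these triangulations to the whole polytope, using fixed heights which are zero on $W$ and generic and positive elsewhere. All $2d+3$ flips are then regular, as one sees by slightly raising the vertex of $W$ which the flip does not involve.

Put $a_t=a(K_t,K_{t+d+1})$ and $b_t=a(K_{t+d+1},K_t)$. The simplex $K_{t+d+1}$ enters with coefficient $b_t-a_t$. For $1\leq u\leq d$, the flip at $K_{t+u}$ adds $(-1)^ub_{t+u}$ to this coefficient. The simplex then leaves with coefficient $a_{t+d+1}-b_{t+d+1}$. Therefore
\[a_t+a_{t+d+1}=\sum_{u=0}^{d+1}(-1)^ub_{t+u}.\]
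Add the equations for $t$ and $t+1$. The numbers $e_t=b_t-a_{t+d+1}-a_{t+d+2}$ then satisfy $e_t=-e_{t+d+2}$. Since $2d+3$ is odd, all $e_t$ vanish.

Choose $t$ with $w=w_{-2t-1}$. Then $(I,J)=(K_{t+d+1},K_t)$, and $a_{t+d+1}$ and $a_{t+d+2}$ belong to the two parts into which $w$ cuts its box. So $e_t=0$ is the required additivity.
\end{proof}

\begin{lemma}\label{mult}
If $f=\idx_\bullet(X)$ with $X$ rigid, then $x_K$ is the multiplicity of $O_K$ in $X$.
\end{lemma}

\begin{proof}
For the flip from $E=O_K$ to $E^\star=\Sigma^{-1}E$, we have $\Hom(\oT,E)=0$. By Proposition~\ref{formula}, $x_K$ is the multiplicity of $E$ in the term $T_0$ of the minimal resolution of $X$. Each summand $E$ of $X$ contributes one to it.

Suppose that another indecomposable summand $X'$ of $X$ contributes. Then its term $T_1$ lies in $\add\oT$. So a projection $T_0\to E$ vanishes on $T_1$ and factors through $X'$. This makes $E$ a summand of $X'$, a contradiction.
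\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The map is well defined by Theorem~\ref{main}, and injective by Lemma~\ref{mult}.

Given a solution $f$, put $X=\bigoplus_KO_K^{x_K}$. If $I$ and $J$ intertwine, then $I$ lies in the box of $(I,J)$, and $J$ lies in that of $(J,I)$. By Lemma~\ref{box}, $x_Ix_J\leq a(I,J)\,a(J,I)=0$. So $X$ is rigid, and $f'=\idx_\bullet(X)$ is a solution.

By Lemmas~\ref{box} and~\ref{mult}, $f$ and $f'$ have the same numbers $c(I,J)$. Hence the difference $f-f'$ is unchanged by a regular flip, and has coefficient zero at the flipped simplex. A generic path of heights connects any two regular triangulations by regular flips, and every internal $d$-simplex is removed by some regular flip. Thus $f=f'$ on regular triangulations. By Rambau's theorem, $f=f'$ everywhere.
\end{proof}

By \cite[Section~6]{OT2}, the higher shear coordinates of a lamination are the index of an associated rigid object. Every rigid object arises in this way, by moving all vertices of its simplices slightly forward along the moment curve. So the solutions of the dynamics are exactly the higher shear coordinates of laminations.

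\section{An example in $\C^3_2$}\label{s.ex}

This category has nine indecomposables, indexed by the simplices $K_0,\dots,K_8$ in the proof of Lemma~\ref{box}. Its nine cluster tilting objects form a single cycle. In the bases $(K_t,\dots,K_{t+3})$, each step of the cycle acts by
\[(c,u,v,w)\mapsto\big(u-[c]_-,\ v+[c]_-,\ w-[c]_-,\ -c\big).\]

The object $O_{K_0}\oplus O_{K_3}\oplus O_{K_6}$ is rigid, although it is not a summand of any cluster tilting object. Its index has the periodic orbit
\[(1,-1,0,1)\mapsto(-1,0,1,-1)\mapsto(-1,2,-2,1)\mapsto(1,-1,0,1).\]

By contrast, nine steps take $(-1,1,0,0)$ to $(-2,1,1,-1)$. So, unlike for $d=1$, not every initial vector extends to a solution. Theorem~\ref{converse} identifies those which do as the indices of rigid objects.

\end{document}
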